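# Loss of mixing for a planar Markov random field given direct observations: a coupling approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove a conjecture of Rebeschini and van Handel, which asserts that a mixing binary Markov random field on $\mathbb Z^2$ remains mixing when conditioned on noisy observations of its individual spins. The counterexample is a nearest-neighbour Ising model with bounded interactions, whose Gibbs measure is unique and finitely dependent. The same construction gives a Markov chain with local dynamics on $\mathbb Z^2$ that forgets its initial state in finitely many steps, while its filter never does. The proofs follow two fields drawn from the posterior distribution and control their difference scale by scale.

## 1. Introduction and Notation

This paper deals with a hidden Markov random field on $\mathbb Z^2$, with *signal* $X=(X_v)$ and *observation* $Y=(Y_v)$. The spins $X_v$ take the values $\pm1$. For $V\subset\mathbb Z^2$ we write $X_V=(X_v)_{v\in V}$, and $\partial V$ for the set of sites outside $V$ having a nearest neighbour in $V$. The Markov property means that, for finite $V$, the law of $X_V$ given $X_{V^c}$ depends only on $X_{\partial V}$. Each spin is observed directly:
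$$Y_v=X_v\xi_v,\qquad \mathrm P(\xi_v=-1)=p\in(0,1/2),\tag{1}$$
where the signs $\xi_v$ are i.i.d. and independent of $X$. We put $\theta=1-2p$.

The model is *conditionally mixing* if, for all finite $V$ and all $A$,
$$\mathrm E\,\big|\mathrm P(X_V\in A\mid X_{W^c},Y)-\mathrm P(X_V\in A\mid Y)\big|\longrightarrow0\tag{2}$$
as the finite set $W$ increases to $\mathbb Z^2$. The signal is *mixing* if the same holds with $Y$ deleted. Property (2) is the spatial counterpart of filter stability. Conditional decay of correlations of this kind is often taken for granted in Bayesian image analysis, and it underlies local particle filters [17].

Whether ergodicity survives conditioning is an old question, and we recall only what is needed to situate our result. A counterexample for Markov chains goes back to Blackwell [5]: the $X_k$ are independent fair signs and $X_kX_{k-1}$ is observed without noise. Douc, Moulines and Ritov [6] obtained positive results on general state spaces by coupling two copies of the conditional chain. Van Handel [13] proved that a signal which is ergodic in total variation has a stable filter whenever the observations have a positive density. Tong and van Handel [19] extended this to infinite-dimensional signals. The density assumption fails for (1), however, because infinitely many spins are observed.

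Rebeschini and van Handel [16] showed that this failure matters. They observed the products of neighbouring spins of an i.i.d. field with a small noise, and found that the posterior keeps a memory of the boundary. Those observations are invariant under $X\mapsto-X$. They conjectured that the phenomenon disappears for the observations (1), which have no such symmetry.

**Conjecture** ([16, Conjecture 5.10]). *If the Markov random field $X$ on $\mathbb Z^2$ is mixing, then the model (1) is conditionally mixing.*

They proved this for monotone fields. They also stated an analogue for filters [16, Conjecture 4.1], and proved its translation-invariant version in continuous time. El Alaoui and Montanari [8] later showed, for a related model on amenable graphs, that the boundary is irrelevant for almost every amount of side information. Their result is an average over the sites and does not give (2). We know of no published proof or disproof of the conjecture.

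A natural argument supports it. If something at infinity influences the origin, the influence must be carried by infinitely many spins. All of them are observed, so the observer should learn it without seeing the boundary. The following informal example shows the two ways in which a simple counterexample fails.

**Example 1.** Put independent fair bits on the edges of a grid. Suppose that the observer sees some local parity checks almost perfectly, and each bit only faintly.

- If the checks compare neighbouring bits, the boundary determines the origin despite a few wrong checks. But all the bits then repeat one unknown, and the faint observations reveal it.
- If the checks are the sums around the vertices, an infinite path of bits can be flipped unnoticed. But a single wrong check then cuts the link with the boundary.

We show that the two mechanisms can be combined, and that the conjecture is false. For every $p$ close enough to $1/2$ it fails for an Ising model with finitely many values of the couplings and fields, and with a unique Gibbs measure under which distant regions are exactly independent (Theorem 8). Filter stability fails as well for local dynamics on $\mathbb Z^2$ (Theorem 9). For nearest-neighbour fields the conjecture is true when $p<1/36$ (Theorem 3). With interactions of finite range it fails for every $p$ (Corollary 10).

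Our examples are not translation invariant, and we make no claim about invariant models. The filtering example has two space dimensions, so we do not decide Conjecture 4.1 of [16] on $\mathbb Z$.

The starting point is the idea of [6]: run two copies of the hidden process under the same observations, and impose conditions on the *pair* instead of on each copy. Here neither copy is localized, but their difference satisfies a linear relation at most places. The argument has two stages. We first show that the places where the relation fails form a sparse set. We then show that this set becomes sparser from one scale to the next, which takes the place of the pairwise drift condition of [6]. It follows that two copies which agree far away also agree at the origin. By duality, two unconstrained copies are nearly independent there.

Several other tools are borrowed. Alternating a repetition code with its dual is Shor's idea [18], and the multiscale estimate is modelled on threshold theorems for fault-tolerant computation [1, 3, 11]. Hiding a bit in refreshed shares, and reducing noisy leakage to erasures, come from cryptography [2, 7, 14]. The duality of networks is Forney's [10].

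## 2. Notations and definitions

Bits are added in $\mathbb F_2$, and a bit $\zeta$ is identified with the spin $(-1)^\zeta$. The unit vectors $e_1,e_2$ point east and north, and $\mathbb N=\{0,1,\dots\}$.

**Definition 1 (Sparse set).** A random subset $F$ of a countable set is *$z$-sparse* if $\mathrm P(S\subset F)\le z^{|S|}$ for every finite $S$.

**Definition 2 (Network).** A *network* $\mathcal M$ has vertex set $\mathbb N^2$. Its edges are some of the nearest-neighbour edges, together with a half-edge $o$, the *root*, which enters the origin from the west. Let $\mathcal E_u$ be the set of edges at $u$. Each vertex carries a linear subspace $L_u\subset\mathbb F_2^{\mathcal E_u}$, its *relation*. A *configuration* $c$ assigns a bit to each edge. It is *valid at $u$* if its restriction to $\mathcal E_u$ belongs to $L_u$. The *dual* $\mathcal M^\perp$ has the same edges and the relations $L_u^\perp$.

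**Definition 3 (Breaking set).** A set $F\subset\mathbb N^2$ *breaks* $\mathcal M$ if some finitely supported configuration with $c_o=1$ is valid at every vertex outside $F$.

**Lemma 1.** *If $F$ does not break $\mathcal M^\perp$, then $\mathcal M$ has a configuration $c$, possibly of infinite support, which is valid everywhere, has $c_o=1$, and vanishes on $\mathcal E_u$ for all $u\in F$.*

This lemma and the results of Sections 3 and 4 are proved in Section 6.

## 3. The coupling construction and coupling sets

### 3.1. Two conditional copies

Let $\mathcal G$ be generated by some of the observations and some of the spins. Given $\mathcal G$, draw $X'$ independently of $X$ and with the same conditional law. If $\chi$ is a $\pm1$-valued function of $X$, and $\chi'$ is its value at $X'$, then
$$m(\mathcal G):=\mathrm E\big[\mathrm E[\chi\mid\mathcal G]^2\big]=1-2\,\mathrm P(\chi\ne\chi').\tag{3}$$
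For $\mathcal G\subset\mathcal H$, the difference $\mathrm E[\chi\mid\mathcal H]-\mathrm E[\chi\mid\mathcal G]$ has second moment $m(\mathcal H)-m(\mathcal G)$ and is bounded by $2$. Hence
$$\mathrm E\,\big|\mathrm P(\chi=1\mid\mathcal H)-\mathrm P(\chi=1\mid\mathcal G)\big|\ge\tfrac14\big(m(\mathcal H)-m(\mathcal G)\big).\tag{4}$$

Each copy, taken together with the observations in $\mathcal G$, has the law of the original model. The next lemma makes it unnecessary to know anything more about their joint law.

**Lemma 2.** *If $F$ and $F'$ are $\delta$-sparse, with arbitrary dependence, then $F\cup F'$ is $2\sqrt\delta$-sparse.*

### 3.2. Coupling sets

For finite $U$, the set $\{(x,x'):x_{\partial U}=x'_{\partial U}\}$ is a coupling set in the sense of [6]: on this set the two copies have the same conditional law in $U$. When the noise is small, the pair finds such a set around any finite region. This is van den Berg's disagreement argument [4], combined with Lemma 2.

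**Theorem 3.** *Let $X$ be any Markov random field, let $V\subset W$ be finite, and let $n$ be the graph distance from $V$ to $W^c$. The expectation in (2) is at most $\frac43|V|(6\sqrt p)^n$. In particular, (2) holds if $p<1/36$.*

## 4. Pairwise drift across scales

### 4.1. A self-similar network

From a network $\mathcal M$ we build two networks $R\mathcal M$ and $D\mathcal M$, which have the same edges. Each vertex $u$ is replaced by the block $B_u=7u+\{0,\dots,6\}^2$. In coordinates relative to the block, the rules are as follows.

1. The sites $(i,i)$, $i=2,3,4$, carry the relation $L_u$. For each $e\in\mathcal E_u$, a straight path, called *lane $i$ of $e$*, leaves $(i,i)$ in the direction of $e$. It joins lane $i$ of the same edge in the next block.
2. At the other sites of $\{2,3,4\}^2$, the relation says that each lane passing through keeps its value. Two lanes therefore cross without interacting.
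3. Before leaving the block, the three lanes of $e$ traverse two outer columns or rows. In each of these we join the three lane sites by a path of two edges, called a *rung*. At each rung site, the relation in $R\mathcal M$ is that all incident edges are equal. In $D\mathcal M$ it is that they sum to zero.
4. The lanes of the root stop at their rung in column $0$. This rung is prolonged through $(0,1)$ and $(0,0)$, keeping its value, and ends in the new root.

All other sites are isolated. Equality and zero sum are dual relations, and the remaining relations introduced in rules 2 and 4 are self-dual. Therefore $(R\mathcal M)^\perp=D(\mathcal M^\perp)$.

Consider the map $\Phi\mathcal M=R(\mathcal M^\perp)$. The content of $B_u$ in $\Phi\mathcal M$ depends only on $(\mathcal E_u,L_u)$. Moreover, the origin of $\Phi\mathcal M$ is always the same: it has two edges, the root and a north edge, whose values must agree. By induction, $\Phi^{k+1}\mathcal M$ and $\Phi^{k+2}\mathcal M$ coincide on $[0,7^k)^2$. The iterates thus converge to a network $\mathcal N$ satisfying
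$$\mathcal N=R(\mathcal N^\perp),\qquad\mathcal N^\perp=D\mathcal N.\tag{5}$$

### 4.2. The drift estimate

**Lemma 4.** *Let $F\cap B_0=\emptyset$. Let $c$ be a configuration of $R\mathcal M$ (respectively $D\mathcal M$) which is valid outside $F$ and has $c_o=1$. Put $\bar c_o=1$. For every other edge $e$ of $\mathcal M$, let $\bar c_e$ be the majority (respectively the sum) of the three bits that its lanes carry from one block to the next. Then $\bar c$ is valid at $u$ whenever $|F\cap B_u|\le1$ (respectively $F\cap B_u=\emptyset$).*

Up to constants, undoing $R$ squares the density of invalid sites and undoing $D$ leaves it unchanged. By (5), both steps occur for $\mathcal N$ and for its dual.

**Proposition 5.** *Let $F$ be $z$-sparse, with $z\le z_0:=\frac12\,49^{-4}$. The probability that $F$ breaks $\mathcal N$ is at most $4900z$, and the same holds for $\mathcal N^\perp$.*

## 5. Direct observations that destroy mixing

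### 5.1. An oriented field

Fix an even integer $b\ge100$. We define bits $\zeta_v$, $v\in\mathbb Z^2$, by
$$\zeta_v=\alpha_v\zeta_{v+e_1}+\beta_v\zeta_{v+e_2}+\eta_v,\qquad\alpha_v,\beta_v\in\{0,1\},\tag{6}$$
with independent noise bits $\eta_v$. The sites appearing on the right with coefficient $1$ are the *parents* of $v$. Certain parentless sites are *coins*, where $\eta_v$ is fair. Everywhere else $\mathrm P(\eta_v=1)=b^{-3}$. A *wire* is a path running south and west in which each site has the preceding one as its only parent.

For $u\in\mathbb N^2$, let $H_u$ be a $4\times4$ binary matrix with columns indexed by the four directions. We choose it so that $H_uw=0$ if and only if the restriction of $w$ to $\mathcal E_u$ lies in the relation $L_u$ of $\mathcal N$. We attach to $u$ a *territory* $T_u$, described in units of $b$ relative to the point $7bu$.

```
 8                       N
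                         |
 5                   W   |   +---------- E
                     |   |   |
 4   #---#---#---#---+   |   |
     |   |   |   |       |   |
 3   #---#---#---#-------+   |
     |   |   |   |           |
 2   #---#---#---#-----------+
     |   |   |   |
 1   #---#---#---#-------S
     |   |   |   |
 0   D   D   D   D
     1   2   3   4   5   6   7           12
```

**Coins.** The territory contains the coins $W=(5,5)$ and $S=(6,1)$, which stand for the grid edges west and south of $u$. The coins $N=(6,8)$ and $E=(12,5)$ of the other two edges belong to the neighbouring territories. We write $\omega_u\in\mathbb F_2^4$ for the values of these four coins, $\omega$ for all the coin values, and $\omega_o$ for the value of the west coin of $T_0$.

**Feeds.** Four wires leave the coins:
$$W\to(5,4)\to(1,4),\qquad N\to(6,3)\to(1,3),$$
$$E\to(7,5)\to(7,2)\to(1,2),\qquad S\to(1,1).$$

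**Junctions.** For $r=1,\dots,4$, a wire starts at a parentless site one lattice step above $(r,4)$ and runs down to $(r,0)$. It meets each feed at a junction, marked `#`. Let $x$ be such a site, let $a=\zeta_{x+e_1}$ and $g=\zeta_{x+e_2}$ be the arriving bits, and let $h$ be the entry of $H_u$ for row $r$ and that feed. We use the crossover of [15], written here without the noise terms:
$$\zeta_x=a+g,\qquad\zeta_{x-e_1+e_2}=g,\qquad\zeta_{x+e_1-e_2}=a,$$
$$\zeta_{x-e_1}=\zeta_x+\zeta_{x-e_1+e_2},\qquad\zeta_{x-e_2}=\zeta_x+(1-h)\zeta_{x+e_1-e_2}.$$
Thus $a$ continues west and $g+ha$ continues south.

**Displays.** The point $(r,0)$, marked `D`, is the north-east corner of a square of $b^2/4$ sites, called *display $r$*. Apart from this corner, the sites of its top row copy their east neighbour. Its other sites copy their north neighbour.

**Output.** In $T_0$ only, a further wire runs west from the coin $W$ to the site $v^*=(-5b,5b)$.

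Sites outside the territories have no parents. Put $t(v)=v_1+v_2$, so that $t(v^*)=0$. The following facts can be read off the construction.

- The territories are disjoint and lie in $\{t\ge0\}$. The parents of a site of $T_u$ lie in $T_u$ or among the four coins of $u$.
- Each territory has at most $100b$ sites outside its displays, hence at most $2b^2$ sites in all.
- If $\eta$ vanishes at the non-coin sites of $T_u$, every site of display $r$ carries $(H_u\omega_u)_r$.

In particular, the ancestors and descendants of any site lie within a bounded distance of it, so (6) determines $\zeta$ uniquely.

The law of $\zeta$ has three-spin interactions. We remove them with Fisher's decoration and star–triangle transformations [9]. Call $6v+\{0,\dots,5\}^2$ the *square* of $v$.

**Lemma 6.** *There is a nearest-neighbour Ising interaction on $\mathbb Z^2$, with finitely many values of the couplings and fields, which has a unique Gibbs measure. A field $X$ with this law is generated as follows. Put $X_{6v}=(-1)^{\zeta_v}$. Given $\zeta$, draw the other spins independently from square to square, with a law depending only on the values of $\zeta$ at $v$ and at its parents.*

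Let $Y$ be the observation (1) of this field, and put
$$\chi=X_{6v^*},\qquad\mathcal G_k=\sigma\big(\zeta_v,\ t(v)\ge k;\ \ Y_{6v},\ t(v)\ge0\big).$$

**Proposition 7.** *There is an absolute constant $K$ such that, if*
$$K/b\le\theta\le1/(K\sqrt b),\tag{7}$$
*then (i) $m(\mathcal G_k)\ge9/10$ for every $k\geq1$, and (ii) $m(\sigma(Y))\le1/10$.*

Both results are proved in Section 7. The lower bound in (7) makes the $b^2/4$ sites of a display readable. The upper bound keeps the $O(b)$ remaining sites of a territory unreadable. Every sufficiently small $\theta$ satisfies (7) for some even $b\ge100$.

### 5.2. Counterexamples

#### 5.2.1. The Ising model

**Theorem 8.** *There is $p_*<1/2$ with the following property. For each $p\in(p_*,1/2)$ there is a nearest-neighbour Ising model on $\mathbb Z^2$, with finitely many values of the couplings and fields, such that:*

1. *its Gibbs measure is unique;*
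2. *for some finite $\rho$, the spins in any two sets at distance greater than $\rho$ are independent;*
3. *for some site $w$ and every finite $W$,*
$$\mathrm E\,\big|\mathrm P(X_w=1\mid X_{W^c},Y)-\mathrm P(X_w=1\mid Y)\big|\ge1/5.$$

*In particular, Conjecture 5.10 of [16] is false.*

*Proof.* Choose $b$ satisfying (7), and take the field of Lemma 6 with $w=6v^*$. Distant sites have no common ancestor, which gives assertion 2. For finite $W$ and large $k$ we have $\mathcal G_k\subset\sigma(X_{W^c},Y)$. Since $m$ is nondecreasing, assertion 3 follows from Proposition 7 and (4). ∎

#### 5.2.2. An unstable filter

**Theorem 9.** *For each $p\in(p_*,1/2)$ there is a time-homogeneous Markov chain $X_k=(X_k^v)_{v\in\mathbb Z^2}$ on $\{-1,1\}^{\mathbb Z^2}$ with the following properties.*

1. *The sites are updated independently, according to their nearest neighbours, with probabilities bounded away from $0$ and $1$.*
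2. *For some $k_0$, the law of $X_{k_0}$ does not depend on the initial state.*
3. *Let the chain be stationary and observed through $Y_k^v=X_k^v\xi_k^v$, with i.i.d. noise as in (1). Then, for all $k\ge1$,*
$$\mathrm E\,\big|\mathrm P(X_k^{v^*}=1\mid X_0,Y_1,\dots,Y_k)-\mathrm P(X_k^{v^*}=1\mid Y_1,\dots,Y_k)\big|\ge1/5.$$

*Proof.* Choose $b$ satisfying (7). In additive notation, put
$$X_k^v=\alpha_vX_{k-1}^{v+e_1}+\beta_vX_{k-1}^{v+e_2}+\eta_k^v,$$
with a fresh copy of the noise of (6) at each time. Assertion 1 is immediate. Assertion 2 holds because lines of ancestors have bounded length.

In the stationary chain, the fields $\zeta^s_v=X^v_{s-t(v)}$, $s\in\mathbb Z$, are independent copies of $\zeta$, and each is observed with its own noise. Moreover $\chi:=X_k^{v^*}=\zeta^k_{v^*}$. Proposition 7(ii) gives $m(\sigma(Y_1,\dots,Y_k))\le1/10$.

By the Markov property, conditioning $\chi$ on $X_0,Y_1,\dots,Y_k$ is the same as conditioning on $(X_j)_{j\le0}$ and $(Y_j)_{j\le k}$. These variables generate a $\sigma$-field containing the $\mathcal G_k$ of the field $\zeta^k$. We conclude by Proposition 7(i) and (4). ∎

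#### 5.2.3. Arbitrary noise levels

**Corollary 10.** *For every $p\in(0,1/2)$, property (2) fails for some finitely dependent binary Gibbs field on $\mathbb Z^2$ with a bounded interaction of finite range.*

*Proof.* Take $n=j^2$ so large that $\theta^n$ satisfies (7) for some $b$, and let $X$ be the corresponding Ising field. Replace each site $v$ by a $j\times j$ square of spins, drawn uniformly subject to having product $X_v$. The new field is finitely dependent. It is Gibbs for the interaction obtained by substituting these products in the Ising Hamiltonian.

Given $X$, the observations $y$ of the square of $v$ have probability $2^{-n}(1+\theta^nX_v\prod_i y_i)$. Their product is thus a sufficient statistic, and it is a direct observation of $X_v$ with parameter $\theta^n$. Proposition 7 and (4) apply to $\chi$, which is a local function of the new field. ∎

## 6. Proofs

*Proof of Lemma 1.* Put $M_u=L_u^\perp$ for $u\notin F$ and $M_u=\mathbb F_2^{\mathcal E_u}$ for $u\in F$. We view these as subspaces of the space of finitely supported configurations.

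Suppose that the indicator $\mathbf 1_o$ of the root is a finite sum $\sum_uw_u$ with $w_u\in M_u$. Then $w_0(o)=1$, and $w_u(e)=w_{u'}(e)$ for each edge $e=\{u,u'\}$. These common values form a configuration showing that $F$ breaks $\mathcal M^\perp$, contrary to the assumption.

Hence some linear form vanishes on every $M_u$ and equals $1$ at $\mathbf 1_o$. Its values on the indicators of the edges give the required $c$. ∎

*Proof of Lemma 2.* If $S\subset F\cup F'$, then $S=S_1\sqcup S_2$ with $S_1\subset F$ and $S_2\subset F'$. There are $2^{|S|}$ such partitions. In each, one part has at least $|S|/2$ elements, so the corresponding event has probability at most $\delta^{|S|/2}$. ∎

*Proof of Theorem 3.* Let $X'$ be a conditional copy given $Y$, and put $\Delta=\{v:X_v\ne X_v'\}$. We have $\Delta\subset\{X\ne Y\}\cup\{X'\ne Y\}$, so $\Delta$ is $2\sqrt p$-sparse by Lemma 2.

Let $\mathcal U$ consist of $V$ and the sites reached from $V$ by a path whose sites after the first lie in $\Delta$. Counting self-avoiding paths of $n$ steps gives
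$$\mathrm P(\mathcal U\not\subset W)\le4\cdot3^{n-1}|V|(2\sqrt p)^n.$$

The expectation in (2) equals $\mathrm E[(\mathbf 1_A(X_V)-\mathbf 1_A(X'_V))\,g]$ for a function $g$ of $(X_{W^c},Y)$ with $|g|\le1$. Fix $U$ with $V\subset U\subset W$. By Bayes' formula, the law of $X_U$ given $(X_{U^c},Y)$ depends only on $(X_{\partial U},Y_U)$. Exchanging $X_U$ and $X_U'$ therefore preserves the joint law on the event $\{X_{\partial U}=X'_{\partial U}\}$, which contains $\{\mathcal U=U\}$.

The exchange leaves $\Delta$ and $g$ unchanged and reverses the sign of the integrand. So $\{\mathcal U=U\}$ contributes nothing, and only $\{\mathcal U\not\subset W\}$ remains. ∎

*Proof of Lemma 4.* Consider first $D\mathcal M$, with $F\cap B_u=\emptyset$. Adding the three relations of a rung shows that the sum of the lanes is the same on its two sides. For the outer rung of the root, it shows that this sum equals $c_o$. Hence $(\bar c_e)_{e\in\mathcal E_u}$ is the sum of the three vectors found at the sites $(i,i)$. Each of them belongs to $L_u$, and so does their sum.

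Consider next $R\mathcal M$, with $|F\cap B_u|\le1$. For each $e\in\mathcal E_u$, one of its two rungs in $B_u$ avoids $F$. The three lanes have a common value $a_e$ at that rung. A lane keeps its value through any site outside $F$, so at most one of the three changes between this rung and the boundary of the block. Thus $\bar c_e=a_e$. For the root, $a_o=c_o$ because $F$ avoids $B_0$.

A single site lies on lanes of at most two indices. Hence, for some $i$, the site $(i,i)$ and all its lanes in $B_u$ avoid $F$. The edges at $(i,i)$ then carry the values $a_e$, which proves that $(a_e)\in L_u$. ∎

*Proof of Proposition 5.* By (5), the operations $R$ and $D$ can be undone alternately, starting from either network. Put $F_0=F$. Let $F_{j+1}$ be the set of $u$ such that $|F_j\cap B_u|\ge2$ if step $j$ undoes $R$, and such that $|F_j\cap B_u|\ge1$ if it undoes $D$.

The blocks are disjoint and have $49$ sites. By the union bound, $F_j$ is $z^{(j)}$-sparse, where $z^{(0)}=z$ and $z^{(j+1)}$ equals $(49z^{(j)})^2$ or $49z^{(j)}$, according to the type of step. Since $z\le z_0$, induction gives, for even $j$,
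$$z^{(j+1)}\le49z^{(j)},\qquad z^{(j+2)}\le49^4(z^{(j)})^2\le z^{(j)}/2.$$
The probability that some $F_j$ meets $B_0$ is thus at most $49\sum_jz^{(j)}\le4900z$.

Suppose that no $F_j$ meets $B_0$, and that a configuration $c$ shows that $F$ breaks the network. Repeated use of Lemma 4 gives configurations $c^{(j)}$ which are valid outside $F_j$ and equal to $1$ at the root. Choose $k$ so that all endpoints of the edges in the support of $c$ lie in $[0,7^k)^2$. Then $c^{(k)}$ vanishes on every edge except the root. In both $\mathcal N$ and $\mathcal N^\perp$, this violates the relation at the origin. So $0\in F_k$, a contradiction. ∎

## 7. Proofs of Section 5

*Proof of Lemma 6.* Write $s_v=(-1)^{\zeta_v}$. The transition probability in (6) is
$$\tfrac12\big(1+\tau\,s_v\,s_{v+e_1}^{\alpha_v}s_{v+e_2}^{\beta_v}\big),\tag{8}$$
with $\tau=0$ at coins and $\tau=1-2b^{-3}$ elsewhere. We construct an interaction for the square of $v$ whose Boltzmann weight, summed over the $35$ auxiliary spins, is a constant multiple of (8). All unspecified couplings and fields are zero.

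Summing out the inner spins of a path with couplings $J_i$ and end spins $x,x'$ gives a multiple of $1+xx'\prod_i\tanh J_i$. A path can therefore produce any effective coupling.

Suppose that $v$ has two parents, and use coordinates relative to $6v$. Couple the spin at $(3,3)$ with strength $J$ to the spins $x_1,x_2,x_3$ at $(2,3),(4,3),(3,4)$, and give it the field $-J$. Summing it out gives
$$2\cosh\big(J(x_1+x_2+x_3-1)\big)=\exp\Big(\gamma_0+\gamma_1\sum_ix_i+\gamma_2\sum_{i<j}x_ix_j+\gamma_3x_1x_2x_3\Big),$$
where $8\gamma_3=4\log\cosh2J-\log\cosh4J$. This vanishes at $J=0$ and tends to infinity with $J$, so we may choose $J$ with $\tanh\gamma_3=\tau^{1/4}$.

Cancel $\gamma_1$ by fields on the $x_i$. Cancel $\gamma_2$ along the three arcs into which they divide the ring of eight sites around $(3,3)$. Finally, attach the three disjoint paths
$$(2,3)\to(1,3)\to(1,0)\to(0,0),\qquad(4,3)\to(5,3)\to(5,0)\to(6,0),$$
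$$(3,4)\to(3,5)\to(0,5)\to(0,6),$$
each with $\prod_i\tanh J_i=\tau^{1/4}$. Summing over all the auxiliary spins yields a multiple of (8).

If $v$ has one parent, keep only the two relevant paths and join them through $(3,3)$, so as to form a single path with $\prod_i\tanh J_i=\tau$. If $v$ has no parent, a field at $(0,0)$ suffices. Different squares use different edges, and only finitely many values occur.

The weight of the square of $v$ is now a constant times a transition kernel $\pi_v$ from the spins of its parents to its own $36$ spins. The field in the statement is the one generated by these kernels. On a finite union of squares closed under taking ancestors, its law is $\prod_v\pi_v$. Letting the union increase to $\mathbb Z^2$ shows that the field is Gibbs.

For uniqueness, take finitely many squares. Let $U$ consist of these squares, their ancestors, and all descendants of these. The only weights involving spins of $U$ are those of the squares of $U$. Under any Gibbs measure, the conditional law in $U$ is therefore $\prod_{v\in U}\pi_v$. Since $U$ contains all ancestors of the initial squares, the marginal on those squares does not depend on the boundary condition. ∎

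For Proposition 7, put $\chi_o=(-1)^{\omega_o}$. The output wire has length $10b$, so
$$\mathrm P(\chi\ne\chi_o)\le10b^{-2}.\tag{9}$$
Note also that (7) implies $b\ge K^4$.

*Proof of Proposition 7(i).* Call $u$ *defective* if $\eta_v=1$ at a non-coin site of $T_u$, or if at least half of the observations $Y_{6v}$ on one of its displays are wrong. These events are independent for different $u$. By Hoeffding's inequality, each has probability at most
$$\delta:=2/b+4e^{-\theta^2b^2/8}\le2K^{-4}+4e^{-K^2/8}.$$
If $u$ is not defective, the majorities of the observations on its four displays equal $H_u\omega_u$.

Let $\zeta'$ be a conditional copy of $\zeta$ given $\mathcal G_k$, with coin values $\omega'$. Being defective is a function of the field and of the observations in $\mathcal G_k$. The defective sets of the two copies therefore have the same law, and their union $F$ is $2\sqrt\delta$-sparse by Lemma 2.

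For $u\notin F$, both copies agree with the same four majorities, so $H_u(\omega_u+\omega'_u)=0$. Thus $c=\omega+\omega'$, restricted to the edges of $\mathcal N$, is valid outside $F$. It has finite support, because the copies agree on $\{t\ge k\}$. If $\omega_o\ne\omega_o'$, then $F$ breaks $\mathcal N$.

When $K$ is large enough that $2\sqrt\delta\le z_0$, Proposition 5 and (9) give
$$\mathrm P(\chi\ne\chi')\le9800\sqrt\delta+20b^{-2}.$$
This is at most $1/20$ for large $K$, uniformly in $k$, and (3) gives the result. ∎

*Proof of Proposition 7(ii).* Let $Y^u$ collect the observations in the squares of the sites of $T_u$. Given $\omega$, the $Y^u$ are independent, with laws $Q_u(\omega_u,\cdot)$. The remaining observations are independent of $\omega$ and of the $Y^u$.

We first obtain a minorization on the set of pairs $\{(w,w'):H_uw=H_uw'\}$. For such a pair, generate the territory twice with the same noise at its non-coin sites. By linearity, the two versions of $\zeta$ agree on the displays and at the parents of the display sites. The squares of the display sites can therefore be taken equal. The two spin configurations then differ at no more than $M=36\cdot100b$ sites.

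Given these configurations, the two laws of the observations have Hellinger affinity at least $(1-\theta^2)^{M/2}$. Their total variation distance is thus at most $\sqrt{1-(1-\theta^2)^M}\le\theta\sqrt M$. Averaging over the configurations,
$$\sup_A|Q_u(w,A)-Q_u(w',A)|\le60\,\theta\sqrt b.$$

A coset of $\ker H_u$ has at most $16$ elements. The pointwise minimum of the laws $Q_u(w,\cdot)$ over a coset therefore has mass at least $1-q$, where
$$q:=15\cdot60\,\theta\sqrt b\le900/K.$$
Take $K$ so large that $q\le z_0$. There are then probability kernels $\nu_u$ and $\bar Q_u$ with
$$Q_u(w,\cdot)=(1-q)\,\nu_u(H_uw,\cdot)+q\,\bar Q_u(w,\cdot).$$

We may therefore generate the observations in two steps. First draw a set $F$, independent of $\omega$, containing each $u$ independently with probability $q$. Then draw $Y^u$ from $\bar Q_u$ if $u\in F$, and from $\nu_u$ otherwise. In this representation, $Y$ is independent of $\omega$ given
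$$\mathcal H=\sigma\big(F,\ (H_u\omega_u)_{u\in\mathbb N^2},\ (\omega_u)_{u\in F}\big).$$

Fix a value of $F$ that does not break $\mathcal N^\perp$. Take the configuration $c$ of Lemma 1, extended by zero to the coins that do not correspond to edges of $\mathcal N$. The map $\omega\mapsto\omega+c$ preserves the law of the coins and the variables generating $\mathcal H$, and it reverses $\chi_o$. Hence $\mathrm E[\chi_o\mid\mathcal H]=0$ whenever $F$ does not break $\mathcal N^\perp$.

Since $F$ is $q$-sparse, Proposition 5 and (9) give
$$m(\sigma(Y))\le\mathrm E\big|\mathrm E[\chi\mid Y]\big|\le\mathrm E\big|\mathrm E[\chi_o\mid\mathcal H]\big|+20b^{-2}\le4900q+20b^{-2}.$$
This is at most $1/10$ for large $K$. ∎
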